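\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dynamic wormholes sustained by particle creation alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spherically symmetric, self-similar space--times filled with a single isotropic fluid, $p=(\gamma-1)\rho$. Its particles are created adiabatically at the rate $\Gamma=\Gamma_0H$, where $H$ is the local expansion rate. We prove that a wormhole joining two flat FRW regions exists if and only if $0<\gamma(1-\Gamma_0/3)<2/3$, and that it is then unique. For dust the condition is $1<\Gamma_0<3$. The wormhole obeys the dominant energy condition, is future geodesically complete, and can be crossed by light in both directions. In the effective phantom range throats still exist, but at least one end has a solid angle deficit and the throat shrinks to zero at the big rip. A single-fluid self-similar wormhole between two flat FRW regions was previously known only numerically, for one equation of state.\\

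Keywords: Wormholes, Particle creation, Self-similarity, Energy conditions.

PACS: 04.20.Gz, 04.40.Nr, 98.80.Jk
\end{abstract}
\maketitle

\section{Introduction}

A wormhole joins two distant regions through a sphere of minimal area, called the throat. Static wormholes \cite{EB,MT} need matter that violates the null energy condition (NEC). The same is true of traversable dynamic wormholes that are asymptotically flat \cite{FSW}, and of throats defined on null hypersurfaces \cite{HV}. In an expanding universe the throat can instead be defined on a spatial slice, and the NEC may then hold \cite{KS,MHC3}.

Most evolving wormholes are built by multiplying a static geometry by a scale factor $a(t)$. Such a metric needs anisotropic stresses, so one fluid is used to drive the expansion and a second one to hold the throat \cite{Cat}. Pan and Chakraborty \cite{PC} gave the first fluid a particle creation rate $\Gamma$ and solved the model for three choices of $\Gamma$. For $\Gamma=\Gamma_0H$ they found that this fluid need not be phantom. Their throat, however, is still held by an anisotropic fluid that violates the NEC. It is natural to ask whether particle creation can do the work without the second fluid.

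Several related models are known. The static wormholes with creation pressure of Ref.~\cite{GBC} violate the NEC. The dust wormholes of Ref.~\cite{BKS} join closed universes and have a finite lifetime. Self-similar wormholes supported by null dust are studied in Ref.~\cite{Koga}.

The closest work is that of Harada, Maeda and Carr \cite{HMC1,MHC2}, reviewed in Ref.~\cite{CHM}. They derived the asymptotic forms of self-similar perfect fluid solutions with $0<\gamma<2/3$. Integrating numerically for $\gamma=1/3$, they found a solution that joins two flat FRW universes. Their analytic models of it need either thin shells of negative energy or a ghost scalar field \cite{MHC3}. To our knowledge, the existence of the single-fluid solution has not been proved for any $\gamma$, and the phantom range has not been settled.

In the present work we decide existence and uniqueness for all values of $\gamma$ and $\Gamma_0$ within the self-similar class, and we determine the global properties of the wormhole. Section II contains the field equations. In section III we add particle creation and obtain a regular system of three ordinary differential equations. Section IV gives the classification, and section V discusses it.

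\section{Basic Equations}

We put $8\pi G=1$ and $\Lambda=0$. The matter is an isotropic fluid with density $\rho>0$, total pressure $P$ and four-velocity $e_0$. Let $e_1$ be the unit radial vector orthogonal to $e_0$. The hypersurfaces orthogonal to $e_0$ are called comoving slices. With $R$ the areal radius, define
\[
U=e_0R,\qquad V=e_1R,\qquad \mu=\frac{1+U^2-V^2}{R^2},\qquad [e_0,e_1]=\mathcal A\,e_0-H_\parallel e_1 .
\]
The expansion of the fluid is $3H=H_\parallel+2U/R$. The Einstein equations in the $(e_0,e_1)$ plane are
\begin{equation}\label{ein}
e_1V=UH_\parallel+\frac R2(\mu-\rho),\qquad e_1U=VH_\parallel,\qquad e_0U=V\mathcal A-\frac R2(\mu+P),
\end{equation}
and the conservation laws are
\begin{equation}\label{cons}
e_0\rho=-3H(\rho+P),\qquad e_1P=-(\rho+P)\mathcal A .
\end{equation}
Wherever $dR\neq0$, the angular Einstein equation follows from these by the Bianchi identity.

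A \emph{throat} is a local minimum of $R$ on a comoving slice. A \emph{wormhole} has a comoving slice $\mathbb R\times S^2$ on which $R\to\infty$ at both ends. An end is called \emph{Friedmann} if $\rho$ tends to a positive constant there and $V^2\to1$. In terms of the usual shape function, $V^2=1-b/R$, so the last condition is $b/R\to0$. A limit $V^2<1$ means a solid angle deficit.

The space--time is \emph{self-similar} \cite{CT} if there is a spherically symmetric vector field $\xi$ with $\mathcal L_\xi g=2g$ and $[\xi,e_a]=-e_a$ for $a=0,1$. Then $\xi R=R$, so $dR$ never vanishes. Also $\xi\rho=-2\rho$ and $\xi P=-2P$.

Let $\alpha$ be the $e_0$ component of $\xi$. The relation $[\xi,e_1]=-e_1$ gives $e_1\alpha=\mathcal A\alpha$. At a throat $\alpha U=R$, so $\alpha\ne0$ on the whole slice through it. Choose the sign of $e_0$ so that $\alpha>0$. On this slice put $t=1$ and $dx=dl/\alpha$, where $l$ is proper length, and extend the coordinates by $\xi=t\partial_t$. The metric becomes
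\begin{equation}\label{metric}
ds^2=N(x)^2\left[-dt^2+\big(t\,dx-u(x)\,dt\big)^2\right]+t^2r(x)^2\,d\Omega_2^2 ,\qquad t>0,
\end{equation}
with $e_0=N^{-1}(\partial_t+t^{-1}u\,\partial_x)$ and $e_1=(tN)^{-1}\partial_x$. We take the space--time to be this region. With a prime for $d/dx$, set
\[
A=\frac{N'}N,\quad \beta=\frac{r'}r,\quad j=u\beta,\quad k=1+j,\quad \lambda=1+u'+uA,\quad s=\frac{N^2}{r^2}.
\]
Then $U=k/\sqrt s$, $V=\beta/\sqrt s$, $H_\parallel=\lambda/(tN)$ and $\mathcal A=A/(tN)$.

Let a hat denote multiplication by $t^2N^2$, so that $\hat\mu=s+k^2-\beta^2$. Equations \eqref{ein} read
\begin{equation}\label{ein2}
\beta'+\beta(\beta-A)=k\lambda+\frac{\hat\mu-\hat\rho}2,\qquad
k'+k(\beta-A)=\lambda\beta,\qquad
u\lambda\beta=A\beta-\frac{\hat\mu+\hat P}2 .
\end{equation}
Put $h=(\hat\rho+\hat P)/2$ and $q=h-\lambda$. Eliminating $\hat\mu$ between the first and third equations gives $\beta'+\beta^2-2\beta A=-q$. Inserting $k'=u'\beta+u\beta'$ in the second gives $u(\beta'+\beta^2-2\beta A)=A$. Hence \eqref{ein2} is equivalent to
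\begin{equation}\label{ein3}
A=-uq,\qquad \beta'=-\beta^2-(1+2j)q,\qquad \hat\mu=-\hat P-2jh .
\end{equation}

\section{Particle creation and the reduced equations}

Let particles be created at the rate $\Gamma$, so that the number density obeys $e_0n+3Hn=n\Gamma$. If the entropy per particle is constant, the Gibbs relation gives the creation pressure \cite{Prig}
\[
\Pi=-\frac{\Gamma}{3H}(\rho+p),\qquad P=p+\Pi .
\]
We take $p=(\gamma-1)\rho$ and $\Gamma=\Gamma_0H$. Among laws $\Gamma(H)$, only a linear one is compatible with an expanding self-similar solution, because $P/\rho$ is constant along $\xi$ while $H$ scales as $1/t$. Thus
\begin{equation}
P=(\gamma_e-1)\rho,\qquad \gamma_e=\gamma\left(1-\frac{\Gamma_0}3\right).
\end{equation}
If $\gamma_e=0$, Eqs.~\eqref{cons} make $\rho$ constant, which contradicts $\xi\rho=-2\rho$. For $\gamma_e\ne0$ define
\[
c=1-\gamma_e,\qquad \sigma=\frac{2c}{\gamma_e},\qquad m=\sigma-2j,\qquad Q=hm-k^2 .
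\]
Note that $m+2k=2/\gamma_e$. We have $h=\gamma_e\hat\rho/2$ and $\hat P=-\sigma h$, so the last equation of \eqref{ein3} becomes
\begin{equation}\label{constr}
s=Q+\beta^2,\qquad\text{that is,}\qquad Q=s(1-V^2).
\end{equation}

For the rest of this section let $c>0$. The second law in \eqref{cons} gives $c\rho'/\rho=\gamma_eA$. On each slice, therefore,
\begin{equation}\label{Nh}
\rho\propto N^{\gamma_e/c},\qquad N\propto|h|^{c/(1+c)} .
\end{equation}
The first law reads $u\rho'/\rho-2=-\gamma_e(\lambda+2k)$, or equivalently $uA=c(m-\lambda)$. With $A=-uq$ and $\lambda=h-q$, this determines $q$. We arrive at the system
\begin{equation}\label{sys}
\begin{gathered}
u'=h-1+(u^2-1)q,\qquad \beta'=-\beta^2-(1+2j)q,\qquad h'=-\frac{1+c}{c}\,uqh,\\
q=\frac{c\,(h-m)}{u^2+c}.
\end{gathered}
\end{equation}
It is analytic everywhere and invariant under the reflection $(x,u,\beta,h)\to(-x,-u,-\beta,h)$. It describes the same solutions as the equations of Ref.~\cite{HMC1}, in variables that are regular at the throat.

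Conversely, take any solution of \eqref{sys} and define $s$ by \eqref{constr}. Using $j'=\lambda\beta-k(\beta+uq)$, we find
\[
s'+2(uq+\beta)s=\frac{uqh}{c}\,(2ck-2j-\gamma_em)=0 .
\]
So $s$ keeps its sign. If $s>0$ and $\gamma_eh>0$, we can integrate $N'/N=-uq$ and $r'/r=\beta$ with $N^2/r^2=s$, and all the field equations hold. The remaining constant is removed by rescaling $t$.

We shall use the abbreviations
\[
j_F=\frac{\sigma-1}3,\qquad m_F=1+j_F=\frac2{3\gamma_e},\qquad z=j_F-j,\qquad
\vartheta=\frac{u^2}{u^2+c},\qquad Z=\vartheta\,(m-h).
\]
Then $m-k=3z$, $u^2q=-cZ$ and $\lambda=m-Z=\vartheta h+(1-\vartheta)m$. Where $u\ne0$, let $d\tau=dx/u$ and write a dot for $d/d\tau$. The system \eqref{sys} takes the form
\begin{equation}\label{tau}
(\ln|h|)^{\displaystyle\cdot}=(1+c)Z,\qquad \dot\jmath=3jz+\tfrac12\gamma_e\,mZ,\qquad (\ln|uh|)^{\displaystyle\cdot}=m-1 .
\end{equation}
Its solution $j=j_F$, $h=m_F$ is the flat FRW universe. Three further consequences of \eqref{sys} will be needed:
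\begin{equation}\label{rules}
V'=-\frac{qk}{\sqrt s},\qquad u'=\sigma-1\ \text{ where } u=0,\qquad (h-m)'=6\beta z\ \text{ where } h=m .
\end{equation}

\section{Evolving Wormhole Solutions}

\noindent\textbf{Theorem.} \emph{The following statements hold for the self-similar solutions of the above model.}

\emph{I. If $\gamma_e\ge2/3$, there is no throat.}

\emph{II. If $0<\gamma_e<2/3$, there is exactly one wormhole with two Friedmann ends, up to isometry. It is analytic and reflection symmetric, and it obeys the dominant energy condition. Both ends approach the flat FRW metric with $a\propto t^{2/(3\gamma_e)}$. The wormhole is globally hyperbolic and future causally geodesically complete. Any two fluid elements on opposite sides of the throat can exchange light signals.}

\emph{III. If $\gamma_e<0$, wormholes exist, but each has an end with a solid angle deficit. That end reaches a big rip, at which the throat radius tends to zero.}

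\medskip
We treat the three ranges in turn. At a critical point of $R$ on a slice we have $\beta=j=0$. Equation \eqref{constr}, and for $c>0$ also \eqref{sys}, then give
\begin{equation}\label{throat}
s=\sigma h-1>0,\qquad \beta'=\frac{c\,(\sigma-h)}{u^2+c}.
\end{equation}
If $h=\sigma$ there, the solution is $\beta\equiv0$, $h\equiv\sigma$. This is a Kantowski--Sachs cylinder \cite{HMC1}, on whose slices $R$ is constant. So for $c>0$ the throat of a wormhole has $h<\sigma$.

\begin{center}\textbf{Case I:} $\gamma_e\ge2/3$\end{center}

If $\gamma_e\ge1$, then $\sigma\le0<h$, and the inequality in \eqref{throat} fails. If $2/3\le\gamma_e<1$, then $0<\sigma\le1$, so $h>1/\sigma\ge\sigma$ and $\beta'<0$. Every critical point is then a strict maximum of $R$. In neither case is there a throat.

\begin{center}\textbf{Case II:} $0<\gamma_e<2/3$\end{center}

Here $h>0$ and $1<m_F<\sigma$.

\medskip\noindent\emph{(a) The three outcomes.} Start a solution of \eqref{sys} at a point where
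\begin{equation}\label{data}
j=0,\qquad u\ge0,\qquad\beta\ge0,\qquad 0<h<\sigma,\qquad s\ge0,
\end{equation}
and follow it to larger $x$. By \eqref{rules}, $u>0$ from then on. Consider three regions of the $(j,h)$ plane:
\begin{gather*}
W=\{0<j<j_F,\ 0<h<m\},\\
D_+=\{0<j<j_F,\ m<h<\sigma\},\qquad D_-=\{j>j_F,\ 0<h<m\}.
\end{gather*}
The solution first enters $W$, because $\beta'>0$ if $\beta=0$ initially. It never meets the common corner $(j_F,m_F)$, which belongs to the FRW solution. On the line $h=m$, the derivative $(h-m)'$ has the sign of $z$. On the line $j=j_F$, the derivative $\dot\jmath$ has the sign of $m-h$.

In $W$ both $j$ and $h$ increase, so the solution can leave $W$ only by entering $D_+$ or $D_-$. The two sign rules keep it in the region that it enters. For $D_+$ we also use that $h$ decreases there, which keeps $h$ away from $\sigma$ and $2j>\sigma-h$ away from zero.

In $D_+$ we have $Q>m^2-k^2>0$ and $q>0$. Hence $s>0$, $0<V<1$, and $V$ decreases. In $D_-$ we have $Q<m^2-k^2<0$ and $q<0$. Hence, if $s>0$, then $V>1$ and $V$ increases. Neither outcome gives a Friedmann end.

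The third outcome is that the solution stays in $W$. Then $uh$ increases, $u'=m-1-(1+c)Z$ is bounded, and so is $\beta=j/u$. The solution therefore exists for all larger $x$, and $\tau\to\infty$.

Since $\dot z\le-3(j_F-z)z$ and $j$ increases, $z$ decays exponentially. The same inequality then gives $z=O(e^{-3j_F\tau})$. From $(\ln uh)^{\displaystyle\cdot}=j_F+2z$ and $(\ln r)^{\displaystyle\cdot}=j$ we get $u\asymp r\asymp e^{j_F\tau}$, where $\asymp$ means that the ratio lies between positive constants. As $h$ is bounded, $\int Z\,d\tau<\infty$, and so $h$ increases to $m_F$.

Equations \eqref{tau} give
\[
0<\frac{d\ln h}{dj}\le\frac{2(1+c)}{\gamma_em}.
\]
Hence $m_F-h=O(z)$ and $Q=O(z)$. But $\beta^2\asymp e^{-2j_F\tau}$ decays more slowly than $z$, so
\begin{equation}\label{Vone}
\frac s{\beta^2}=1+\frac Q{\beta^2}\longrightarrow1 .
\end{equation}
Thus $s>0$ and $V\to1$, while $\rho$ has a positive limit by \eqref{Nh}. We have shown that \emph{the end is Friedmann if and only if the solution stays in $W$.}

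We also need the rate of approach. By \eqref{rules},
\[
\frac{d\ln V}{dj}=\frac{ckZ}{j\,\dot\jmath},
\]
which is bounded near $j_F$. So $1-V=O(z)$ and $Q=\beta^2(V^{-2}-1)=O(z/u^2)$. The identity $m(m-h)=3z(m+k)-Q$ now gives
\[
Z=z\left[6+O(z+u^{-2})\right],\qquad \dot\jmath=z\left[\sigma+1+O(z+u^{-2})\right].
\]
Inserting these in $d\ln V/dj$, and integrating the equation for $\dot\jmath$, we obtain
\begin{equation}\label{rate}
Q=\big(C+o(1)\big)\frac z{u^2},\quad C=\frac{12\,c\,m_Fj_F}{\sigma+1};\qquad
z\asymp r^{-\nu},\quad \nu=\frac{\sigma+1}{j_F}=\frac{3(2-\gamma_e)}{2-3\gamma_e}.
\end{equation}
This decay agrees with the linearized Friedmann mode of Ref.~\cite{HMC1}. The constant $C$ is the same for every solution that stays in $W$.

\medskip\noindent\emph{(b) Existence.} We use a shooting argument. Take $u=\beta=0$ and $h=h_0$ at $x=0$, with $1/\sigma\le h_0\le m_F$. These data satisfy \eqref{data}, and the solution is reflection symmetric.

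For $h_0=1/\sigma$ we have $s\equiv0$. This solution cannot enter $D_+$, where $s>0$. By \eqref{Vone} it cannot stay in $W$ either. So it enters $D_-$.

For $h_0=m_F$ we have $h>m_F$ as long as the solution is in $W$. It can therefore neither tend to the corner nor reach the line $j=j_F$. So it enters $D_+$.

The sets of $h_0$ that lead to $D_+$ and to $D_-$ are disjoint and non-empty. They are relatively open by continuous dependence on the data, so they cannot cover the interval. Hence some $h_0=h_*\in(1/\sigma,m_F)$ gives a solution that stays in $W$. By (a) and symmetry, it is a wormhole with two Friedmann ends.

\medskip\noindent\emph{(c) Uniqueness.} The main step is the following comparison property. \emph{Two solutions that stay in $W$ cannot satisfy $h_1>h_2$ and $u_1h_1>u_2h_2$ at a common value of $j$.}

To prove it, use $j$ as the independent variable and put $\eta=\ln h$, $\zeta=\ln(uh)$. Then
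\begin{equation}\label{coop}
\frac{d\eta}{dj}=\frac{(1+c)Z}{3jz+\gamma_emZ/2},\qquad
\frac{d\zeta}{dj}=\frac{m-1}{3jz+\gamma_emZ/2}.
\end{equation}
At fixed $j$, the function $Z$ increases strictly with $\zeta$ and decreases strictly with $\eta$. Since $m>1$, it follows that $d\eta/dj$ increases strictly with $\zeta$, and $d\zeta/dj$ increases strictly with $\eta$.

Suppose that $\Delta\eta=\eta_1-\eta_2$ and $\Delta\zeta=\zeta_1-\zeta_2$ are both positive at some $j$. They cannot vanish together, since the solutions are distinct. If one of them vanished first, its derivative would be positive at that point, which is impossible. So both stay positive as $j\to j_F$.

In particular $Q_1>Q_2$. By \eqref{rate}, $Q_1/Q_2=(1+o(1))\,e^{-2\Delta\zeta}$, and therefore $\Delta\zeta\to0$. Also $h_1-h_2=(Q_1-Q_2)/m$ gives $\Delta\eta=o(z)$.

On the other hand, eliminating $Z$ from \eqref{coop} gives a linear relation,
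\[
\frac{d\zeta}{dj}+w\,\frac{d\eta}{dj}=\frac{m-1}{3jz},\qquad w=\frac{\gamma_e\,m(m-1)}{6(1+c)\,jz},
\]
whose coefficients depend only on $j$. Subtracting the two copies of it, we get
\[
\frac d{dj}\big(\Delta\zeta+w\,\Delta\eta\big)=\frac{dw}{dj}\,\Delta\eta .
\]
The positive function $w$ has a simple pole at $j_F$, so the right side is positive near $j_F$. Thus $\Delta\zeta+w\Delta\eta$ is positive and increasing there. Yet it tends to zero by the previous paragraph. This contradiction proves the comparison property.

Now take any wormhole with two Friedmann ends. Let $x_T$ be a throat, with values $u_T$ and $h_T<\sigma$. After a reflection we may assume $u_T\ge0$. By (a), the solution stays in $W$ for $x>x_T$.

Suppose that $u_T>0$, and move to the left. As long as $u>0$ and $\beta<0$, we have $m>\sigma$, so $q<0$ and $h$ falls below $h_T$. By \eqref{throat}, $\beta$ cannot return to zero while $h<\sigma$. Hence $\beta<0$ and $h<h_T$ up to and including any zero of $u$.

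Such a zero must exist. Otherwise $u>0$ all the way to the left end. That end is Friedmann, so by \eqref{Nh} both $N$ and $h$ have positive limits there. Then $s\to0$ and $\beta=V\sqrt s\to0$. The product $uh$ decreases to the left, so $u$ is bounded and $j\to0$. Since $m-h>\sigma-h_T$, the quantity $-q$ is bounded below by a positive constant. So $\beta'>0$ near the left end, which is incompatible with $\beta<0$ and $\beta\to0$.

Reflect the part of the solution to the left of this zero. The result has data \eqref{data} with $u=0$, $\beta>0$ and $h<h_T$. It stays in $W$, because its end is Friedmann. For small $j>0$, the right half of the wormhole has larger $h$ and larger $uh$ than this reflected half. The comparison property forbids this. Hence $u_T=0$, and the wormhole is one of the symmetric solutions with $u=\beta=0$ and $h=h_0<\sigma$ at $x=0$.

For these, $u'(0)=\sigma-1$ and $\beta'(0)=\sigma-h_0$, so
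\[
\frac{u^2}{j}\longrightarrow\frac{\sigma-1}{\sigma-h_0}\qquad\text{as } j\to0 .
\]
A larger $h_0$ thus gives larger $h$ and larger $uh$ at small $j$. By the comparison property, only one value of $h_0$ can stay in $W$. This proves uniqueness.

\medskip\noindent\emph{(d) Properties of the wormhole.} Normalize $N(0)=1$, so that $t$ is proper time on the throat. Since $\beta>0$ for $x>0$, each slice has exactly one throat. Its radius is
\[
R_0(t)=\frac t{\sqrt{\sigma h_*-1}} .
\]
We have $h_*\le h<m_F$. By \eqref{Nh}, both $N$ and $t^2\rho$ lie between positive constants, so there is no big rip. Since $-\rho<P<-\rho/3$, the dominant energy condition holds. The fluid expands everywhere, because $\lambda$ and $k$ are positive.

For $x>0$ write $r=r_\infty e^{j_F\tau}(1+O(z))$, and introduce the comoving coordinate $\chi=r_\infty e^{j_F\tau}t^{-j_F}$. Then
\[
R=t^{m_F}\chi\,(1+O(z)),\qquad N\,(t\,dx-u\,dt)=\frac{j}{j_FV}\,\frac R\chi\,d\chi .
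\]
So \eqref{metric} becomes the flat FRW metric
\[
-N_\infty^2dt^2+t^{4/(3\gamma_e)}\left(d\chi^2+\chi^2d\Omega_2^2\right),
\]
where $N_\infty=\lim N$, with each coefficient multiplied by $1+O\big((R/t)^{-\nu}\big)$.

Causal curves obey $|t\,dx/dt-u|\le1$. As $u'$ is bounded, they cannot reach $|x|=\infty$ in a finite interval of $\ln t$. The slices are therefore Cauchy surfaces.

Let $x_H>0$ be the first point with $u=1$. Wherever $u=1$ we have $u'=h-1$. If $h(x_H)=1$, then $u'=0$ and $u''=h'>0$ there, which contradicts $u<1$ to the left. So $h(x_H)>1$. Since $h$ increases, $u>1$ for all $x>x_H$.

A right-moving radial ray obeys $t\,dx/dt=u+1$, which is positive for $x>-x_H$. A ray sent from that region, at any time, reaches the right end. It passes from $-x_H/2$ to $x_H/2$ in a fixed interval of $\ln t$. Fluid elements obey $t\,dx/dt=u$, so they tend to $x=0$ as $t\to0$. Any two of them on opposite sides therefore lie in $|x|<x_H/2$ at early times, for an infinite interval of $\ln t$. They can exchange any number of signals through the throat.

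It remains to prove completeness. Consider a future-directed causal geodesic for $t\ge1$. Let $\varepsilon$ be its energy, and $p_\parallel$, $p_\perp$ its radial and transverse momenta, in the fluid frame. In comoving coordinates the $t$ component of the geodesic equation gives
\begin{equation}\label{geo}
\frac{d\ln(N\varepsilon)}{d\ln t}=cZ-\frac{\lambda p_\parallel^2+kp_\perp^2}{\varepsilon^2}.
\end{equation}
Angular momentum is conserved and $R\ge r(0)$, so $\varepsilon^2-p_\parallel^2$ is bounded. There are two possibilities.

First, the geodesic may stay in $|x|\le x_H$. There $(1+c)\vartheta\le1$, so
\[
cZ-\lambda=(1+c)\vartheta(m-h)-m\le-h_* .
\]
The right side of \eqref{geo} is then at most $-h_*+O(\varepsilon^{-2})$, and $\varepsilon$ is bounded.

Second, it may enter $x>x_H$ or the mirror region. Then $t\,dx/dt\ge u-1>0$ forces $x\to\infty$, and eventually $d\tau/d\ln t\ge1/2$. The right side of \eqref{geo} is at most $cZ$, and $\int Z\,d\tau<\infty$. Again $\varepsilon$ is bounded.

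In both cases the affine parameter $\int N\,dt/\varepsilon$ diverges. This completes Case II.

\begin{center}\textbf{Case III:} $\gamma_e<0$\end{center}

Here $c>1$, $\sigma<-2$, $j_F<-1$ and $h<0$. Take a throat $x_T$, so that $h<\sigma$ there. After a reflection we may assume $u(x_T)\le0$. By \eqref{rules}, $u<0$ for $x>x_T$. We claim that
\begin{equation}\label{ph}
\beta>0,\qquad h<m,\qquad Q>0\qquad\text{for all } x>x_T .
\end{equation}

These inequalities hold just to the right of $x_T$. Suppose that one of them first fails at $x_1$. On $[x_T,x_1]$ we have $Q\ge0$, which gives $m\le0$. Equality would force $k=0$, contrary to $m+2k=2/\gamma_e$. So $m<0$ and $\lambda<0$. At a zero of $k$ we have $k'=\lambda\beta<0$. Thus $k$ starts at $1$ and changes sign at most once. By \eqref{rules}, $V'$ has the sign of $k$ on $(x_T,x_1)$.

While $k\ge0$, $V$ increases from zero, so $\beta>0$. Also $|m|=2/|\gamma_e|+2k$, so $Q\ge m^2-k^2>0$ and $V<1$. Once $k<0$, we have $j<-1$, so $\beta>0$. Moreover $V$ now decreases from a value below $1$, so $Q=s(1-V^2)>0$.

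The only remaining possibility is $h=m$ at $x_1$. But then $Q=m^2-k^2>0$ gives $m<k$, so $(h-m)'=6\beta z<0$. This cannot happen at the first zero of a negative function, and \eqref{ph} follows.

We now follow the solution outward, which is the direction of decreasing $\tau$. Since $Z>0$, $|h|$ decreases. From \eqref{ph} we have $|h|>|m|$ and $|h|>|k|$, so $3|h|>2/|\gamma_e|$. Hence $h$ has a non-zero limit, $j$ is bounded, and $\int Z\,|d\tau|<\infty$.

By \eqref{tau}, $|uh|$ grows at least as fast as $e^{|\tau|}$, while $u'$ and $\beta$ are bounded. So the solution exists for all $x>x_T$, with $\tau\to-\infty$ and $\vartheta\to1$. As $\dot Z$ is bounded, $Z\to0$. Hence $m$ has the same limit as $h$, and $j$ converges. By \eqref{tau} its limit is $0$ or $j_F$.

The limit $0$ is excluded. Indeed, \eqref{tau} shows that $j$ decreases outward while $-1\le j<0$, and it cannot return once it is below $-1$. Thus $j\to j_F$, $h\to m_F$ and $r\to\infty$, and $k$ becomes negative. The derivative $(\ln V)^{\displaystyle\cdot}=ckZ/j$ is integrable, and $V$ eventually decreases from a value below $1$. Therefore
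\[
V\longrightarrow V_\infty\in(0,1).
\]
This end has a solid angle deficit, so it is not Friedmann.

In the same limit, $\rho\to4/(3\gamma_e^2N_\infty^2t^2)$ and both $k$ and $\lambda$ tend to $2/(3\gamma_e)<0$. The end therefore expands towards decreasing $t$, and $t=0$ is a big rip. The throat radius $t\,r(x_T)$ tends to zero there. Finally, the symmetric data $u=\beta=0$, $h=h_0<\sigma$ have $s=\sigma h_0-1>0$, and each of them gives a wormhole with two such ends. This completes the proof of the theorem.

\section{Discussion and Concluding Remarks}

We have shown that the anisotropic fluid of Ref.~\cite{PC} is not needed for the creation rate $\Gamma=\Gamma_0H$. A single normal fluid, with $1\le\gamma\le2$, sustains a self-similar wormhole between two flat FRW regions exactly when
\[
3-\frac2\gamma<\Gamma_0<3 .
\]
This is $1<\Gamma_0<3$ for dust and $3/2<\Gamma_0<3$ for radiation. It is also the range in which particle creation accelerates the FRW background without making it phantom. The second fluid can be dropped because the expansion near the throat is allowed to be inhomogeneous and anisotropic, while the stress stays isotropic.

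For $\Gamma_0=0$ the theorem is a statement about perfect fluids. It proves the existence of the solution found numerically in Ref.~\cite{MHC2}, extends it to all $0<\gamma<2/3$, and shows that it is unique and that this range is sharp.

In the big rip regime $\gamma(3-\Gamma_0)<0$ of Ref.~\cite{PC}, a single fluid cannot join two flat FRW regions self-similarly. The throat shrinks as the rip approaches. This differs both from the big trip of Ref.~\cite{GD} and from the asymptotically comoving throats of Ref.~\cite{FI}.

The wormhole of Case II begins at the big bang $t=0$. Signals cross it between points at finite distance, and not from one past infinity to the other side. There is thus no conflict with Refs.~\cite{FSW,HV}; in that stricter sense such solutions are called non-traversable in Ref.~\cite{MHC2}.

Our uniqueness and non-existence statements apply only to self-similar solutions. The laws $\Gamma=\text{constant}$ and $\Gamma\propto1/H$ contain a fixed scale and lie outside this class. We also make no claim of stability. Since $dP/d\rho<0$, short-wavelength perturbations are expected to grow, as they do in the FRW background with the same local creation law.

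\end{document}
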